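# A PROJECTOR QUANTUM MONTE CARLO METHOD WITH GUARANTEED ACCURACY FOR THE WHOLE LOW-LYING SPECTRUM OF THE HUBBARD MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct a multi-configurational projector Monte Carlo method that finds every level of the half-filled bipartite Hubbard model within a given energy of the ground state, in any charge, spin and spatial symmetry sector. We prove that accuracy $\epsilon$ is reached in time $N^{O(S_*+1)}\,\mathrm{poly}(1/\epsilon)$, where $N$ is the number of sites and $S_*$ is the largest total spin in the energy window. The result holds in any dimension and at any interaction strength. For a model with a spin gap, it gives all levels up to any fixed multiple of that gap, including optical and charged levels, in polynomial time.

## 1 Introduction

Projector quantum Monte Carlo is well suited to the ground state of the half-filled Hubbard model, where its weights are positive. Excited states are harder. Srinivasan, Ramasesha and Krishnamurthy [1] reached the lowest triplet and the lowest dipole-allowed singlet of chains of up to 20 sites by projecting a symmetry-adapted sum of molecular-orbital configurations. Their method yields one state per symmetry sector and meets negative weights. It has no bound on the projection length or sample size needed for a given accuracy. Other approaches remove the negative weights by a constraint, at the price of a bias [2], or diagonalize the Hamiltonian among projected trial states [3] or sampled determinants [4]. Such a diagonalization succeeds only if the trial space contains the wanted states.

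Rigorous algorithms have so far been of two kinds. For chains, the low-lying states can be found efficiently when there are few of them [5]. On general graphs, the counting algorithm of Chen and Liu [6] and a fermionic Lee–Yang theorem [7] have been followed by polynomial-time algorithms for the partition function [8] and ground energy [8,9] of Hubbard models without a sign problem. These algorithms estimate sums of positive terms. They do not resolve a general excited level, whose contribution is exponentially small at the projection lengths needed to separate it from its neighbours.

Here we let a simulation with positive weights choose the trial configurations. We prove that a few particle-hole excitations of the sampled determinants, after a short projection, span all the low-lying states. The cost is controlled by the largest spin in the energy window. To our knowledge, this is the first polynomial-time guarantee for the complete low-lying spectrum of a Hubbard model beyond one dimension that needs no perturbative assumption. Section 2 formulates the method and derives the estimates it needs. Section 3 proves the guarantee and discusses its range.

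## 2 The Sampled-Configuration Method

We consider $N\ge2$ sites and

$$H=H_0+H_1=\sum_{ij\sigma}k_{ij}\big(c^\dagger_{i\sigma}c_{j\sigma}-\tfrac12\delta_{ij}\big)-\sum_iU_i\big(n_{i\uparrow}-\tfrac12\big)\big(n_{i\downarrow}-\tfrac12\big),\tag{1}$$

where $k$ is any real symmetric matrix and $U_i\ge0$. The repulsive model on a bipartite graph, with real hoppings and a centred interaction, takes this form under $c_{i\downarrow}\to\pm c^\dagger_{i\downarrow}$, the sign being that of the sublattice. Zeeman fields along $z$ become diagonal entries of $k$.

Let $E_0$ be the ground energy, and $E(j)$ the lowest energy with $j$ pairs, $N_\uparrow=N_\downarrow=j$. In the repulsive model these are the half-filled states with $S_z=j-N/2$. Put $\Lambda=2\sum|k_{ij}|+\sum U_i$. We are given a window $E$, an accuracy $\epsilon$ with $0<\epsilon\le E\le2\Lambda$, and an integer $\nu\le N+1$ such that

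$$\#\{j:E(j)\le E_0+E\}\le\nu.\tag{2}$$

For the repulsive model without fields, the left side is $2S_*+1$.

Following Lieb [10], we write a state as a matrix $W$ on the Fock space of one spin species. Thus $\langle W,W'\rangle=\mathrm{Tr}\,W^TW'$ and $(A\otimes A')W=AWA'^T$. The operator $\Gamma(B)$ applies the $N\times N$ matrix $B$ to every orbital of a Slater determinant, and $\pi(B)=\Gamma(B)\otimes\Gamma(B)$. We have $\langle\Gamma(X),\Gamma(X')\rangle=\det(1+X^TX')$, and $\Gamma(0)$ is the vacuum.

Call an operator *admissible* if it is a sum of polynomially many terms $y\,A\otimes A'$. Here $y$ is complex and polynomially bounded, and $A,A'$ are products of factors $c_i$, $c_i^\dagger$ and $\Gamma(o)$ with $o$ orthogonal. A *sector* is the kernel of an admissible $Y\succeq0$ that commutes with $H_0$ and $H_1$ and has no eigenvalue in $(0,1)$. Particle numbers, total spin and total pseudospin [11] are fixed by adding to $Y$ multiples of their squared deviations from the wanted values. An irreducible representation of a lattice group of polynomial order is fixed by adding one minus its projector.

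The Trotter step is $T_0=e^{-\tau H_0/2}e^{-\tau H_1}e^{-\tau H_0/2}=e^{-\tau H'}$. We take $\tau$ to be a small constant times $\epsilon/\Lambda^2$, so that $\|H'-H\|\le\epsilon/8$ and the spectrum of $T_0$ lies in $[\frac12,2]$. Set $T=T_0/\|T_0\|$; the algorithm never needs this normalization. Let $\omega_j$ be the lowest excitation energy of $H'$ with $j$ pairs. Each site contributes to $e^{-\tau H_1}$ the factor

$$\tfrac12e^{-\tau U/4}\sum_{s=\pm1}e^{s\gamma(n_\uparrow+n_\downarrow-1)}=e^{\tau U/4}e^{-\tau U(n_\uparrow+n_\downarrow)/2}(1+\lambda n_\uparrow n_\downarrow),\tag{3}$$

with $\cosh\gamma=e^{\tau U/2}$ and $\lambda=e^{\tau U}-1\ge0$. The left side is Hirsch's decoupling [12]. It gives a sum over Ising configurations,

$$T^l=\sum_sp_s\,\pi(B_s),\qquad p_s>0,\tag{4}$$

with $B_s$ real and invertible. Hence $T$ preserves positive semidefinite (PSD) matrices, and $0\preceq W\preceq W'$ implies $\|T^lW\|\le\|T^lW'\|$. The Cauchy–Schwarz inequality applied to the expansion of $T^{2l}$ gives

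$$\|T^l(\phi\phi'^T)\|^2\le\|T^l(\phi\phi^T)\|\,\|T^l(\phi'\phi'^T)\|.\tag{5}$$

We shall also create and remove pairs. For real PSD $Q$, define $\mathcal P^+(Q)W=\sum Q_{ij}c_i^\dagger Wc_j$, and let $\mathcal P^-(Q)$ be its adjoint. Write $\mathcal P^\pm=\mathcal P^\pm(1)$, so that $\|\mathcal P^\pm\|\le N$. Then

$$e^{x\mathcal P^+(Q)}\Gamma(X)=\Gamma(X+xQ),\qquad e^{y\mathcal P^-(Q)}\Gamma(X)=\det(1+yQX)\,\Gamma\big(X(1+yQX)^{-1}\big).\tag{6}$$

The first formula follows by adding one rank-one term of $Q$ at a time. The second follows from it by taking overlaps with $\Gamma(X')$. We call these operators a *source* and a *sink*.

A *circuit* is a product of sources and sinks, each with its own variable, and of factors $\pi(B)$ and $1+\lambda n_i\otimes n_i$, with $B$ real and $\lambda\ge0$. By eqn. (3), $T$ is a positive multiple of a circuit. The vacuum expectation $\mathcal A$ of a circuit is a polynomial with nonnegative coefficients and constant term 1. The following is a circuit version of the Lee–Yang theorem of [7], together with the Rayleigh inequalities familiar from [13].

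**Lemma 1.** *The polynomial $\mathcal A$ is nonzero when all its variables have positive real part. At nonnegative values of the variables, $\partial_a\partial_b\log\mathcal A\ge0$ if $a$ is a source and $b$ a sink, and $\partial_a\partial_b\log\mathcal A\le0$ for two sources or two sinks.*

*Proof.* First suppose that there are no interaction factors. We claim that the state remains a nonzero multiple of $\Gamma(X)$ with $X+X^*\succeq0$. This is clear for sources and for $\pi(B)$. For a sink, $y^{-1}+Q^{1/2}XQ^{1/2}$ has positive definite Hermitian part, so $\det(1+yQX)\ne0$. Moreover, for $v=(1+yQX)w$,

$$\mathrm{Re}\,v^*X(1+yQX)^{-1}v=\mathrm{Re}\,w^*Xw+(\mathrm{Re}\,y)\,w^*X^*QXw\ge0.$$

This proves the claim, and so $\mathcal A\neq0$.

An interaction factor equals $(1+\lambda\partial_x\partial_y)e^{x\mathcal P^+(Q)}e^{y\mathcal P^-(Q)}$ at $x=y=0$, where $Q$ projects on site $i$. The Lieb–Sokal lemma ([14], Proposition 2.2) states that if two polynomials $p,q$ have no zeros in the product of open right half-planes, then $q(\partial)p$ has none there or vanishes identically. We apply it with $q=1+\lambda xy$ and then set $x=y=0$ by Hurwitz's theorem. The result is not identically zero, since its constant term is 1.

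Every monomial of $\mathcal A$ has equal degree in the sources $x$ and the sinks $y$, so $\mathcal A(x,y)=\mathcal A(-ix,iy)$. Hence $p(x,u)=\mathcal A(x,-u)$ has no zeros in the product of upper half-planes. Factoring $p$ in one variable $a$ shows that $\mathrm{Im}(\partial_ap/p)\le0$ there. Moving a second variable $b$ upwards from a real point with $p\ne0$ gives $\partial_b(\partial_ap/p)\le0$. Returning to $y=-u$ gives the stated signs. ∎

Let $P_j$ project on the $j$-particle subspace of one species. The convexity argument below was used for spin systems by Wei [15].

**Lemma 2.** *The sequence $\omega_j$ is convex, and $\omega_n=0$ for some $n$. There is a PSD unit vector $W_0=TW_0$ with $n$ pairs that is a limit of positive multiples of circuits applied to the vacuum.*

*Proof.* Apply eqn. (5) to occupation basis vectors. The slowest decay as $l\to\infty$ is attained with $\phi=\phi'$, both overall and at fixed pair number. So $\omega_n=0$ for some $n$, and for each $j$ some basis state $\phi_j\phi_j^T$ overlaps the lowest level with $j$ pairs. Take $W_0$ to be the normalized limit of $T^l(\phi_n\phi_n^T)$. Note that $\phi_n\phi_n^T=\lim_{x\to\infty}x^{-n}\Gamma(xQ)$, where $Q$ projects on the occupied orbitals.

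The number $Z_j=\langle P_j,T^lP_j\rangle$ lies between $\langle\phi_j\phi_j^T,T^l\phi_j\phi_j^T\rangle$ and $2^Ne^{-l\tau\omega_j}$, so $Z_j^{1/l}\to e^{-\tau\omega_j}$. By Lemma 1, $\sum_j(xy)^jZ_j\ne0$ for $\mathrm{Re}\,x,\mathrm{Re}\,y>0$. Thus $\sum_jz^jZ_j$ has only real zeros, and Newton's inequalities give $Z_j^2\ge Z_{j-1}Z_{j+1}$. Let $l\to\infty$. ∎

By eqn. (2), at most $\nu$ of the $\omega_j$ are $\le E/2$. Convexity then gives $\omega_j\ge E|j-n|/(2\nu)$ for $|j-n|\ge\nu$. We choose the projection length $\beta=L\tau$ with $L=\lceil140\,\nu\log N/(E\tau)\rceil$. It follows that

$$\sum_jN^{70|j-n|}e^{-\beta\omega_j}\le\mathcal K:=(N+1)N^{70\nu},\qquad e^{\beta E}=N^{O(\nu)}.\tag{7}$$

The next estimate bounds the norm of a projected state by its overlap with one fixed state. Put $\Omega=T^{2L}\Gamma(1)/\|T^L\Gamma(1)\|$, so that $\|\Omega\|\le1$, and put $\kappa=(e^4\mathcal K)^4$.

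**Lemma 3.** *If $X$ is real symmetric with $N^{-1}\preceq X\preceq N$, then $\|T^L\Gamma(X)\|\le\kappa\,\langle\Omega,\Gamma(X)\rangle$.*

*Proof.* Let $Z(z)=\sum_jz^j\langle P_j,T^{2L}P_j\rangle$. We first show that

$$Z(N^2)Z(N^{-2})\le\kappa\,Z(1)^2.\tag{8}$$

Define $\Phi(a,b)=e^{a\mathcal P^+}e^{b\mathcal P^-}W_0$ and $\mathcal G=\langle\Phi(a',b'),T^{2L}\Phi(a,b)\rangle$. For nonnegative arguments $\mathcal G\ge1$. The sign rules of Lemma 1 pass to this limit of circuits, with $a,b'$ as sources and $a',b$ as sinks. The mean pair number in $\mathcal G$ is

$$\bar\jmath=n+(a'\partial_{a'}-b'\partial_{b'})\log\mathcal G=n+(a\partial_a-b\partial_b)\log\mathcal G.$$

The first expression gives $\partial_b\bar\jmath\le0$, and the second gives $\partial_{b'}\bar\jmath\le0$. As $b\to\infty$, $b^{-n}\Phi(a,b)\to(\mathrm{Tr}\,W_0)\,\Gamma(a\cdot1)$. Therefore $zZ'(z)/Z(z)$ at $z=N^2$ is at most the value of $\bar\jmath$ at $a=a'=N$, $b=b'=N^{-3}$.

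The $j$-pair component of $\Phi(N,N^{-3})$ is $N^{2(j-n)}$ times that of $\Phi(N^{-1},N^{-1})$, and the latter state has norm at most $e^2$. Jensen's inequality and $\mathcal G\ge1$ give

$$N^{\bar\jmath-n}\le e^4\sum_jN^{5(j-n)}e^{-2\beta\omega_j}\le e^4\mathcal K.$$

Since $\log Z$ is convex in $\log z$, we obtain $N^{-2n}Z(N^2)/Z(1)\le(e^4\mathcal K)^2$. Exchanging particles and holes in both species gives the model with $-k$ and sends $j$ to $N-j$. The same argument for that model gives $N^{2n}Z(N^{-2})/Z(1)\le(e^4\mathcal K)^2$. The product of the two bounds is eqn. (8).

Now put $f(X,X')=\log\langle\Gamma(X),T^{2L}\Gamma(X')\rangle$. Increasing $X'$ by a PSD matrix inserts a source, and increasing $X$ inserts a sink. By Lemma 1, the mixed derivative of $f$ along such directions is nonnegative. Consequently

$$\Theta(X,X')=f(X,X')-f(X,N^{-1})-f(N^{-1},X')+f(N^{-1},N^{-1})$$

is nonnegative and increasing in both arguments for $X,X'\succeq N^{-1}$. By eqn. (8), $\Theta(N,N)\le\log\kappa$. Hence

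$$f(X,X)-2f(X,1)+f(1,1)=\Theta(X,X)-2\Theta(X,1)+\Theta(1,1)\le2\log\kappa.$$

Exponentiating and taking square roots gives the claim. ∎

To apply Lemma 3 to Slater determinants we smooth them. With $t=1/N$, let

$$\mathcal S=e^{t\mathcal P^+}\,\pi\big(\sqrt{1-t^2}\cdot1\big)\,e^{t\mathcal P^-},\qquad\mathcal S\,\Gamma(X)=\det(1+tX)\,\Gamma\Big(\frac{t+X}{1+tX}\Big).\tag{9}$$

This operator is self-adjoint and has norm at most $e^2$. So $\Psi=\mathcal S\Omega$ has norm at most $e^2$, and it is a positive combination of states $\Gamma(X)$ with $N^{-1}\preceq X\preceq N$. The Ising configurations $s$ of $L$ time slices will be sampled with the positive weights

$$w_s=p_s\langle\Psi,\pi(B_s)\Psi\rangle,\qquad w=\sum_sw_s.$$

Each configuration supplies a family of trial states. Let $b_1,\dots,b_N$ be the singular values of $B_s$. Put $J_0=\{i:b_i\ge1\}$, $\sigma_i=\min(b_i,b_i^{-1})$ and $\sigma_I=\prod_{i\in I}\sigma_i$. Let $R_I$ and $R_I'$ be the Slater determinants of the left and right singular vectors indexed by $J_0\triangle I$. Thus $I$ lists the particles and holes added to the leading determinant, and

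$$\Gamma(B_s)=\alpha\sum_I\sigma_IR_IR_I'^T,\qquad\alpha=\prod_{i\in J_0}b_i.$$

With $\mu(R)=\|T^L(RR^T)\|$, define

$$u_{sIJ}=\frac{T^L(R_IR_J^T)}{\sqrt{\mu(R_I)\mu(R_J)}},$$

and define $u'_{sIJ}$ in the same way from $R'$. These vectors have norm at most 1 by eqn. (5). Expanding the middle factor of $T^LT^LT^L$ gives

$$T^{3L}=\sum_{s,I,J}g_{sIJ}\,|u_{sIJ}\rangle\langle u'_{sIJ}|,\qquad g_{sIJ}=p_s\alpha^2\sigma_I\sigma_J\sqrt{\mu(R_I)\mu(R_J)\mu(R_I')\mu(R_J')}.\tag{10}$$

**Lemma 4.** *With $M=e^{12}\kappa^2\mathcal K=N^{O(\nu)}$,*

$$\sum_{s,I,J}N^{|I|+|J|}g_{sIJ}\le M,\qquad\sum_s\frac{w}{w_s}\Big(\sum_{I,J}g_{sIJ}\Big)^2\le M^2.\tag{11}$$

*Proof.* A limit of eqn. (9) gives $\mathcal S(R_\emptyset R_\emptyset^T)=\sum_IN^{-|I|}R_IR_I^T$. This is a multiple of a state $\Gamma(X)$ in which $X$ has eigenvalues $N^{\pm1}$. Positivity and Lemma 3 therefore give

$$\mu(R_I)\le\kappa N^{|I|}\,R_\emptyset^T\Psi R_\emptyset,\tag{12}$$

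and likewise for $R'$.

We next compare these overlaps with $w_s$. Introduce the norm $|A|^2=\mathrm{Tr}(\Psi A\Psi A^T)$, so that $w_s=p_s|\Gamma(B_s)|^2$. Let $d$ create or annihilate a normalized orbital. Conjugation by $\Gamma(X)^{1/2}$ multiplies that orbital by $X^{\pm1/2}$, so $d^T\Psi d\preceq N\Psi$. Multiplying $A$ by $d$ on either side thus increases $|A|$ by at most a factor $\sqrt N$.

Let $A_i$ be the part of $\Gamma(B_s)$ with $I\subseteq\{i+1,\dots,N\}$. Let $d_i$ and $d_i'$ flip the $i$th left and right singular orbitals away from their occupations in $J_0$. Then

$$A_{i-1}=A_i+\sigma_id_iA_id_i'^T,\qquad A_i=d_i^Td_iA_{i-1}.$$

Hence $|A_i|\le|A_{i-1}|+N\sigma_i|A_i|\le(1+N^2\sigma_i)|A_{i-1}|$. Since $A_0=\Gamma(B_s)$ and $|A_N|^2=\alpha^2(R_\emptyset^T\Psi R_\emptyset)(R_\emptyset'^T\Psi R'_\emptyset)$, eqn. (12) yields

$$\sum_{I,J}N^{|I|+|J|}g_{sIJ}\le\kappa^2w_sG_s,\qquad G_s=\prod_i(1+N^2\sigma_i)^4.\tag{13}$$

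It remains to bound $\sum_sw_sG_s^2$. Expand both copies of $\Psi$ in $w_s$ into states $\Gamma(X)$ and $\Gamma(X')$. Each term is a positive multiple of $F(1)$, where

$$F(z)=\det(1+zXB_sX'B_s^T)=\prod_i(1+z\tilde b_i^2).$$

The $\tilde b_i$ are the singular values of $X^{1/2}B_sX'^{1/2}$, so $b_i/N\le\tilde b_i\le Nb_i$ in matching order. For $x=N^{35}$,

$$\frac{F(x^2)F(x^{-2})}{F(1)^2}=\prod_i(1+q_i^2),\qquad q_i=\frac{(x-x^{-1})\,\tilde b_i}{1+\tilde b_i^2}\ge\frac{x\sigma_i}{4N}.$$

If $\sigma_i\le N^{-3}$, then $(1+N^2\sigma_i)^8\le e^{8/N}$. Otherwise $(1+N^2\sigma_i)^8\le2^8N^{24}\sigma_i\le q_i$. Therefore $F(1)G_s^2\le e^8\sqrt{F(x^2)F(x^{-2})}$.

We sum this over $s,X,X'$ and apply Cauchy–Schwarz. The sum of the terms $F(z)$ is $Z_\Psi(z)=\sum_jz^j\langle P_j\Psi,T^LP_j\Psi\rangle$. By eqn. (7), $x^{\mp2n}Z_\Psi(x^{\pm2})\le e^4\mathcal K$. So $\sum_sw_sG_s^2\le e^{12}\mathcal K$. Since $G_s\ge1$, the same bound holds for $w$ and for $\sum_sw_sG_s$. Eqn. (13) now gives both inequalities. ∎

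The Monte Carlo steps rest on a theorem of Chen and Liu ([6], Corollary C.13). For rational PSD $D\times D$ matrices $C_1,\dots,C_D$, the mixed discriminant is the coefficient of $x_1\cdots x_D$ in $\det\sum_v x_vC_v$. Their theorem estimates it to relative error $\xi$, with high probability, in time polynomial in the input size and $1/\xi$. A related use of their work for fermions is made in [8].

**Lemma 5.** *In time polynomial in $N$, $L$ and $1/\xi$, one can (a) sample $w_s/w$ within total variation distance $\xi$, and (b) estimate within $\xi$, with high probability, the matrix element of $T_0$ or of an admissible operator between two trial states $u$.*

*Proof.* Consider the one-species vacuum expectation $\mathcal D(s)$ of a product of creators, annihilators, fixed invertible factors $\Gamma(B)$, and gates $e^{s_v\gamma_v n_i}=1+a_v(s_v)c_i^\dagger c_i$. Commuting the factors $\Gamma(B)$ onto the vacuum changes only the orbitals. Let $\mathsf G$ be the matrix of contractions, with a row for each annihilator and a column for each creator, including those in the gates.

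By Wick's theorem, $\mathcal D(s)$ is a determinant, up to a known sign independent of $s$. Its columns are $e_v-a_v(s_v)\mathsf G_{\cdot v}$ for the gates and $\mathsf G_{\cdot v}$ for the other creators. Each Ising variable thus enters one column only. Let $C_v$ be the sum of the outer products of the possible values of column $v$, weighted by their factors in $p_s$. By the Cauchy–Binet formula, $\sum_sp_s\mathcal D(s)^2$ is proportional to the mixed discriminant of the $C_v$.

A source $e^{t\mathcal P^+}=\prod_i(1+t\,c_i^\dagger\otimes c_i^\dagger)$ adds optional columns of weight $t$. A sink adds optional rows. We keep each such row, add an optional unit column of weight $1/t$ that deletes it, and multiply by $t$. Let $C$ be the weighted sum of the outer products of all optional columns. The required sum is the coefficient of $\prod_vx_v$ in $\det(C+\sum_vx_vC_v)$. Up to a factorial, this is a mixed discriminant with $C$ repeated.

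Fixing an Ising variable keeps $C_v$ PSD. All conditional probabilities can therefore be estimated, and the variables can be sampled one at a time [16]. This proves (a), because $w_s$ is a marginal weight of a circuit with $5L$ time slices.

For (b), take one term $A\otimes A'$. Before normalization, its matrix element has the form $\sum_sp_s\mathcal D(s)\mathcal D'(s)$. The sums $z=\sum p_s\mathcal D^2$ and $z'=\sum p_s\mathcal D'^2$ can be estimated as above, as can each $\mu^2$. Since $\|A\|,\|A'\|\le1$, the number $\sqrt{zz'}$ is at most the normalizing denominator of the two trial states. If $zz'=0$, the matrix element vanishes. Otherwise, sample the equal mixture of $p_s\mathcal D^2/z$ and $p_s\mathcal D'^2/z'$. The variable

$$\frac{2\sqrt{zz'}\,\mathcal D\mathcal D'}{z'\mathcal D^2+z\mathcal D'^2}$$

lies in $[-1,1]$ and has mean $\sum p_s\mathcal D\mathcal D'/\sqrt{zz'}$. Relative errors $\xi$ in $z$, $z'$ and the $\mu$ change the result by $O(\xi)$. For $T_0$ we insert one more time slice and use $\|T_0\|\le2$. ∎

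We can now state the procedure. Put $T_Y=T_0-3Y$. Its positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are exactly those of $T_0$ in the sector. Let $\zeta$ be a small constant times $\tau\epsilon$, divided by a polynomial upper bound on $\|T_Y\|$. Set

$$M_1=100Me^{6\beta E},\qquad m=\lceil\log_N(M_1/\zeta)\rceil,\qquad K=\lceil M_1^2/\zeta^2\rceil,\qquad r=\zeta/M_1^2.$$

1. Draw $K$ independent Ising configurations with weights $w_s$.
2. Let $\mathsf U$ have as columns their trial states $u_{sIJ}$ with $|I|+|J|\le m$.
3. Estimate $\mathsf S=\mathsf U^T\mathsf U$ and $\mathsf T=\mathsf U^TT_Y\mathsf U$ by Hermitian matrices $\hat{\mathsf S}$ and $\hat{\mathsf T}$, each within $\zeta r$ in norm.
4. Solve $\hat{\mathsf T}c=\hat\lambda(\hat{\mathsf S}+r)c$. For each eigenvalue $\hat\lambda_q\ge\frac14$, in decreasing order, report $\hat{\mathcal E}_q=-\tau^{-1}\log\hat\lambda_q$.

The trial states are stored through their orbitals. Matrix entries and singular value decompositions are computed to polynomially many bits. All normalizing quantities are at least $e^{-\mathrm{poly}}$, so the rounding errors can be made exponentially small and absorbed in $\zeta$.

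## 3 Results and Discussion

Let $\mathcal E_1\le\mathcal E_2\le\cdots$ be the levels of $H$ in the chosen sector, with multiplicity. Extend this list and the reported list by $+\infty$.

**Theorem.** *Let $H$ be given by eqn. (1), and let $\nu$ satisfy eqn. (2).*

*(a) $H$ has at most $N^{O(\nu)}$ eigenvalues $\le E_0+E$, counting all sectors and multiplicities.*

*(b) The procedure takes time $N^{O(\nu)}(\Lambda/\epsilon)^{O(1)}$. With probability at least $0.9$,*

$$\hat{\mathcal E}_q\ge\mathcal E_q-\epsilon\ \text{ for every }q,\qquad\hat{\mathcal E}_q\le\mathcal E_q+\epsilon\ \text{ whenever }\mathcal E_q\le E_0+E.$$

*(c) Let $P$ and $P'$ project on groups of consecutive levels in the window, each group separated by at least $\epsilon$ from the rest of its sector. For admissible $O$, the quantities $\mathrm{Tr}(PO)/\mathrm{Tr}P$ and $\mathrm{Tr}(POP'O^\dagger)/\mathrm{Tr}P$ can be estimated within $\epsilon'$ in time $N^{O(\nu)}(\Lambda/\epsilon\epsilon')^{O(1)}$.*

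*Proof.* The levels in the window correspond to excitation energies of $H'$ that are at most $2E$. Eqns. (10) and (11) give $\mathrm{Tr}\,T^{3L}\le M$. There are therefore at most $Me^{6\beta E}$ such levels, which proves (a).

We next show that the trial space contains them all, using Maurey's sampling argument [17]. Define

$$\Xi_s=\frac{w}{w_s}\sum_{|I|+|J|\le m}g_{sIJ}\,|u_{sIJ}\rangle\langle u'_{sIJ}|.$$

By Lemma 4, its mean differs from $T^{3L}$ by at most $MN^{-m}$, and its mean squared Hilbert–Schmidt norm is at most $M^2$. Let $\bar\Xi$ be its average over the $K$ samples. By the Chebyshev and Markov inequalities, with probability at least $0.98$,

$$\|\bar\Xi-T^{3L}\|\le M\big(N^{-m}+10K^{-1/2}\big)$$

and the coefficients in $\bar\Xi$ sum to at most $100M$.

Let $\psi$ be any combination of eigenvectors of $H'$ with excitation energy at most $2E$. Then $\|T^{-3L}\psi\|\le e^{6\beta E}\|\psi\|$. Writing $\bar\Xi T^{-3L}\psi=\mathsf Uc(\psi)$ defines a linear map $c$ with

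$$\|\mathsf Uc(\psi)-\psi\|\le\zeta\|\psi\|,\qquad|c(\psi)|\le M_1\|\psi\|.\tag{14}$$

Suppose that $\mathcal E_q\le E_0+E$, and let $\psi$ be a unit vector in the span of the first $q$ eigenvectors of $T_Y$. For $c=c(\psi)$ we have $r|c|^2\le\zeta$, and so

$$c^*\hat{\mathsf T}c\ge\lambda_q-3\zeta\|T_Y\|-\zeta^2,\qquad c^*(\hat{\mathsf S}+r)c\le1+5\zeta.$$

The min-max principle gives $\hat\lambda_q\ge\lambda_q-O(\zeta\|T_Y\|)$.

Conversely, suppose that $\hat\lambda_q\ge\frac14$. On a $q$-dimensional space of coefficients, $c^*\hat{\mathsf T}c\ge\hat\lambda_q\,c^*(\hat{\mathsf S}+r)c$. For nonzero $c$ in this space,

$$c^*\mathsf Tc\ge\hat\lambda_q\,c^*\mathsf Sc+\big[\hat\lambda_q(1-\zeta)-\zeta\big]r|c|^2>\hat\lambda_q\,c^*\mathsf Sc.$$

Thus $\mathsf U$ is injective on this space, and $\lambda_q>\hat\lambda_q$. Taking logarithms and using $\|H'-H\|\le\epsilon/8$ gives both inequalities in (b).

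There are at most $K(2N+1)^m\le K(NM_1/\zeta)^3$ trial states, and $L$ is polynomial in $N$ and $\Lambda/\epsilon$. Lemma 5 then gives the running time. We run its subroutines so that their failure probabilities and sampling errors total less than $0.08$.

For (c), orthonormalize the solutions $c_i$ of step 4 with respect to $\hat{\mathsf S}+r$, and put $\rho_q=\sum_{i\le q}|\mathsf Uc_i\rangle\langle\mathsf Uc_i|$. Since $\mathsf S\preceq\hat{\mathsf S}+r$, we have $0\preceq\rho_q\preceq1$ and $\mathrm{Tr}\rho_q\le q$. Also $r|c_i|^2\le2$. Let $\Pi_q$ project on the first $q$ eigenvectors of $T_Y$, and let $\theta=\max(\lambda_{q+1},0)$. Then

$$\sum_{i\le q}\lambda_i-O(q\zeta\|T_Y\|)\le\mathrm{Tr}\,T_Y\rho_q\le\sum_{i\le q}\lambda_i-(\lambda_q-\theta)\big(q-\mathrm{Tr}\,\Pi_q\rho_q\big).$$

At the edge of a separated group, $\lambda_q-\theta$ is at least a constant times $\tau\epsilon$. Hence

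$$\|\rho_q-\Pi_q\|_{\rm HS}^2\le2\big(q-\mathrm{Tr}\,\Pi_q\rho_q\big)=O\big(q\zeta\|T_Y\|/\tau\epsilon\big).$$

The projector of a group is a difference of two such $\Pi_q$, and it differs in norm from that of $H$ by $O(\|H'-H\|/\epsilon)$. By (a), $q\le N^{O(\nu)}$, so $\tau$ and $\zeta$ can be reduced sufficiently within the stated time. The traces are then evaluated from $\mathsf U^TO\mathsf U$, which Lemma 5 supplies. ∎

The main application is to systems with a spin gap $\Delta$. Letting $\tau\to0$ in Lemma 2 shows that $E(j)$ is convex. So $E(j)-E_0\ge|j-n|\Delta$, and we may take $\nu\le1+2E/\Delta$. All levels up to $E$ are obtained in time

$$N^{O(1+E/\Delta)}\,(\Lambda/\epsilon)^{O(1)}.$$

This covers the two states studied in [1] and the higher states of the same symmetries, as far as they lie in the window. It also covers states with added or removed electrons, resolved by momentum. The dipole-allowed singlets above a ground state of zero spin and pseudospin form the half-filled sector with spin 0, pseudospin 1 and the spatial symmetry of the dipole transition. The optical gap is therefore computable in polynomial time whenever it is at most a fixed multiple of the spin gap. Part (c) gives correlation functions and oscillator strengths of separated levels.

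In one family the required gap is known at every coupling. A staggered field $h\sum_i\pm(n_{i\uparrow}-n_{i\downarrow})$ opens a gap of at least $h/8$ in the repulsive model on any bipartite graph [7]. All levels up to any fixed multiple of $h$ are then obtained in polynomial time.

The exponent in (a) is optimal up to a constant factor. For $N/2$ identical disconnected dimers and $E=S\Delta$, we can take $\nu=2S+1$. The window contains at least $\binom{N/2}{S}$ levels, which is $N^{\Omega(S)}$ for $S\le\sqrt N$.

The theorem holds without a gap, but its cost is then not always polynomial. Suppose the lowest energy of spin $S$ exceeds $E_0$ by at least a constant times $S^2/N$, as is expected for uniform chains and Néel antiferromagnets. Then $\nu=O(1+\sqrt{EN})$. Levels at energies $O(1/N)$ take polynomial time, while a fixed window takes time $e^{O(\sqrt N\log N)}$. We have not proved this hypothesis, and we do not obtain a polynomial bound for the optical gap of the uniform chain at fixed $U>0$. The constants in our exponents are also large. The guarantee concerns the sampler of [6] rather than single spin-flip updates, and we report no numerical tests.

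In summary, the lowest energies at each value of $S_z$ control both the size of the low-lying spectrum and the cost of computing it. Sampled determinants with a few particle-hole excitations form a complete trial space for that spectrum. Projector Monte Carlo then gives all its levels, in every sector, with a proved error bound.
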